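\documentclass[reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A1}
\newtheorem*{corA}{Corollary A2}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\,\overline{\otimes}\,}
\newcommand{\lsup}{{\limsup_{n,m\to\infty}}^{+}\,}

\title{Noncommutative strong maximals\\ without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the noncommutative Jessen/Marcinkiewicz/Zygmund theorem of Conde-Alonso, Gonz\'alez-P\'erez and Parcet. It rests on one estimate: the martingale of a positive operator $f$ is dominated by $5\cdot\one+g$, with $\tau(g)\lesssim\tau(\Phi(f))$ and $\Phi(t)=t(1+\log_+t)^2$. This follows from Cuculescu's inequality by a telescoping identity and Cauchy--Schwarz. No $L_p$ maximal inequality, interpolation or extrapolation theorem is needed.

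The same estimate gives the noncommutative C\'ordoba/Fefferman/Guzm\'an inequality in a few lines. We obtain the optimal weak type $(\Phi,\Phi)$ conjectured by those authors, who proved it with logarithmic exponent $2+\varepsilon$. The filtrations need not commute, and may be replaced by ergodic means.
\end{abstract}

\section*{Introduction}

The averages of an integrable function over shrinking balls converge almost everywhere. Its averages over rectangles with independently shrinking sides may diverge. Let $A_n$ average over centered intervals of length $2/n$. For $f$ supported in the unit square, Jessen, Marcinkiewicz and Zygmund \cite{JMZ} showed that one logarithm restores convergence, and that
\begin{equation}\tag{JMZ}
\Big\|\limsup_{n,m\to\infty}\big|(A_n\otimes A_m)f\big|\Big\|_1\lesssim\|f\|_{L\log L}.
\end{equation}
The corresponding bound for the supremum is due to C\'ordoba/Fefferman \cite{CF} and de Guzm\'an \cite{Gu}:
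\begin{equation}\tag{CFG}
\Big|\Big\{\sup_{n,m}\big|(A_n\otimes A_m)f\big|>\lambda\Big\}\Big|\lesssim\iint\frac{|f|}{\lambda}\Big(1+\log_+\frac{|f|}{\lambda}\Big).
\end{equation}
Both can be proved by dominating the averages in one variable by a single function, and then applying the $L_1$ theory in the other variable.

\paragraph{Noncommutative maximal inequalities.}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. A family of operators has no supremum in general, so level sets are replaced by projections. We call a family $(T_m)_m$ of bounded positivity-preserving linear maps on $L_1(\M)$ \emph{admissible with constant $K$} if $T_m(\one)\le\one$ and, for every $f\in L_1(\M)_+$ and $\lambda>0$, some projection $q$ satisfies
\begin{equation}\tag{W}\label{W}
q\,T_m(f)\,q\le\lambda q\quad\text{for all }m,\qquad\quad\tau(q^\perp)\le K\,\frac{\tau(f)}{\lambda}.
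\end{equation}
Here $q^\perp=\one-q$. The conditional expectations of a filtration are admissible with $K=1$ by Cuculescu \cite{Cu}, and ergodic means are admissible by Yeadon \cite{Ye}.

Strong estimates ask instead for a common majorant, and are measured in the spaces $L_p(\M;\ell_\infty)$. They were proved for $p>1$ by Junge \cite{Ju} and Junge/Xu \cite{JX}, with constants of order $(p-1)^{-2}$. Hu \cite{Hu} extrapolated them to $L\log^2L$. Throughout the paper we put
\[
\Phi(t)=t(1+\log_+t)^2,\qquad L\log^2L(\M)=L_\Phi(\M).
\]

\paragraph{A. The noncommutative Jessen--Marcinkiewicz--Zygmund theorem.}
Conde-Alonso, Gonz\'alez-P\'erez and Parcet \cite{CGP} measure the upper limit of a family of operators by
\[
\Big\|\lsup x_{n,m}\Big\|_1=\sup_{\varepsilon>0}\ \inf_{\tau(q^\perp)<\varepsilon}\ \inf_{N\ge1}\ \big\|(q\,x_{n,m}\,q)_{n,m>N}\big\|_{L_1[\ell_\infty]},
\]
where $q$ runs over projections. Their main result is the following extension of (JMZ), which consists of an abstract principle and its form for martingales. We write b.a.u.\ for bilateral almost uniform convergence.

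\begin{thmA}
Let $\Psi$ be a Young function and let $(A_n)_n$, $(B_m)_m$ be positivity-preserving operators on $L_1(\M)$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $B=(B_m)_m:L_\Psi(\M)\to L_1(\M;\ell_\infty)$ is bounded;
\item for some bounded operator $F$ on $L_1(\M)$, we have $A_n(h)\to F(h)$ b.a.u.\ for all $h\in L_1(\M)$.
\end{enumerate}
Then, for self-adjoint $f\in L_\Psi(\M)$,
\[
\Big\|\lsup A_nB_m(f)\Big\|_1\le\|F\|\,\|B\|\,\|f\|_\Psi .
\]
For arbitrary $f\in L_\Psi(\M)$ this holds with an extra factor $2$, and with no extra factor when the $A_n$ are $2$-positive.
\end{thmA}

In \cite{CGP} the inequality is displayed without restrictions and proved for $f\ge0$. The distinction in the last sentence is necessary, since the unrestricted inequality with constant $1$ is false (Remark \ref{rem}, R.3). Conditional expectations and Markovian maps are completely positive, so for them there is no extra factor.

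\begin{corA}
Let $(\EE^{[i]}_n)_n$, $i=1,2$, be the conditional expectations of two filtrations, and let $f\in L\log^2L(\M)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For any two filtrations of $\M$,
\[
\Big\|\lsup\EE_n^{[1]}\EE_m^{[2]}(f)\Big\|_1\le44\,\|f\|_{L\log^2L}.
\]
\item Let $\M$ be the tracial tensor product $\M^{[1]}\wt\M^{[2]}$ or free product $\M^{[1]}*\M^{[2]}$, and let the $i$-th filtration be weak-$*$ dense in $\M^{[i]}$. Then $(\EE_n^{[1]}\otimes\EE_m^{[2]})(f)$, respectively $(\EE_n^{[1]}*\EE_m^{[2]})(f)$, satisfies the same bound and converges b.a.u.\ to $f$ as $n,m\to\infty$.
\end{enumerate}
\end{corA}

\paragraph{B. The noncommutative C\'ordoba--Fefferman inequality.}
For two-parameter martingales, \cite{CGP} proves a form of (CFG) with logarithmic exponent $2+\varepsilon$ and conjectures it with exponent $2$. Hong and Sun \cite{HS} had obtained, for ergodic means, the weaker decay $\tau(q^\perp)\lesssim\|f\|_{L\log^2L}/\lambda$. Gonz\'alez-P\'erez, Parcet and P\'erez Garc\'ia \cite{GPP} showed that no Young function which is $o(\Phi)$ at infinity works for general filtrations. They list the removal of $\varepsilon$ as an open problem, and we know of no later solution. Our method proves the conjecture.

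\begin{thmB}
Let $(A_n)_n$ and $(B_m)_m$ be admissible with constants $K_1$ and $K_2$. For every $f\in L\log^2L(\M)_+$ and $\lambda>0$ there is a projection $q$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $q\,A_nB_m(f)\,q\le\lambda q$ for all $n,m$;
\item $\tau(q^\perp)\le800\,K_1K_2\,\tau\big(\Phi(f/\lambda)\big)$.
\end{enumerate}
In particular this applies, with $K_1=K_2=1$, to $\EE_n^{[1]}\otimes\EE_m^{[2]}$ and to $\EE_n^{[1]}*\EE_m^{[2]}$.
\end{thmB}

\paragraph{C. A majorant with a constant term.}
The difficulty in Corollary A2 and in Theorem B is to dominate the inner family. The next statement does this for both.

\begin{thmC}
Let $(T_m)_m$ be admissible with constant $K$ and let $f\in L\log^2L(\M)_+$. There is $g\in L_1(\M)_+$ such that
\[
T_m(f)\le5\cdot\one+g\quad\text{for all }m,\qquad\quad\tau(g)\le17K\,\tau(\Phi(f)).
\]
\end{thmC}

The shortest route to Corollary A2 that we can assemble from the literature has three stages. One interpolates from \eqref{W} to $L_p(\M;\ell_\infty)$ with the sharp order of constants, most simply as Cadilhac and Ricard do \cite{CR}. One then extrapolates back to $L\log^2L$, most simply through the atomic decomposition of \cite{HS}. Finally one passes to the upper limit as in \cite{CGP}. The recent duality proof of $L_p$ maximal inequalities in \cite{GHR} does not shorten this route, because for $p<2$ it uses the noncommutative Doob inequality. Theorem C replaces the first two stages by half a page of operator inequalities. It also replaces the long computation behind the $(2+\varepsilon)$-inequality of \cite{CGP}.

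Two of the ingredients are known. Building a majorant from weak type projections at geometric heights is an idea of \cite{JX}, developed in \cite{Di,CGP,CR}. Our Lemma \ref{key} is a truncated relative of the lemma for projections in \cite[Section 3]{CR}, which is the closest earlier argument. Splitting $f$ into spectral layers and tuning a parameter to each layer is Yano's idea \cite{Ya}.

What we change is the point where the construction stops. Using infinitely many heights requires summable weights in the Cauchy--Schwarz inequality, and these weights produce the $\varepsilon$ of \cite{CGP}. For the $k$-th layer we use only $k+1$ heights, with equal weights, and bound the remainder by a scalar. The scalars add up to an absolute constant, which does not affect a weak type estimate. The passage to the upper limit in Theorem A1 is the argument of \cite{JMZ,CGP}, run directly from the definition and without quotient spaces. We do not revisit the application to the free group in \cite{CGP}.

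\section{Preliminaries}

\paragraph{Noncommutative integration.}
The norm of $L_\Psi(\M)$ is $\|f\|_\Psi=\inf\{c>0:\tau(\Psi(|f|/c))\le1\}$. For $\Psi(t)=t(1+\log_+t)^s$ with $s=0$ or $s\ge1$, spectral truncation shows that $\M$ is dense in $L_\Psi(\M)$. Moreover $\|\cdot\|_\Psi\lesssim\|\cdot\|_2$, so every dense subspace of $L_2(\M)$ is dense in $L_\Psi(\M)$.

\paragraph{Maximal norms.}
The norm of $(x_m)_m$ in $L_1(\M;\ell_\infty)$ is the infimum of $\|\alpha\|_2\|\beta\|_2$ over all factorizations $x_m=\alpha u_m\beta$ with contractions $u_m\in\M$. We use two standard reformulations:
\begin{align}
\|(x_m)_m\|_{L_1[\ell_\infty]}&=\inf\Big\{\sqrt{\tau(a)\tau(b)}:\begin{pmatrix}a&x_m\\x_m^*&b\end{pmatrix}\ge0\text{ for all }m\Big\},\label{gen}\\
\|(x_m)_m\|_{L_1[\ell_\infty]}&=\inf\big\{\tau(h):\pm x_m\le h\text{ for all }m\big\}\qquad\text{if }x_m=x_m^*.\label{sa}
\end{align}
In one direction, normalize $\|\alpha\|_2=\|\beta\|_2$ and take $a=\alpha\alpha^*$, $b=\beta^*\beta$, $h=(a+b)/2$. In the other, the order relations give $x_m=a^{1/2}u_mb^{1/2}$ and $x_m=h^{1/2}u_mh^{1/2}$ with contractions $u_m$.

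\paragraph{Almost uniform convergence.}
We say that $x_{n,m}\to x$ b.a.u.\ if for every $\varepsilon>0$ there is a projection $q$ with $\tau(q^\perp)<\varepsilon$ and $\|q(x_{n,m}-x)q\|_\infty\to0$ as $\min\{n,m\}\to\infty$. The definition for one index is the same. This implies convergence in measure, so limits of positive operators are positive. Since $\tau((p\wedge q)^\perp)\le\tau(p^\perp)+\tau(q^\perp)$, b.a.u.\ convergence is preserved by sums and $\|\limsup^+\cdot\|_1$ is subadditive.

\paragraph{Martingales and ergodic means.}
A filtration is an increasing sequence of unital von Neumann subalgebras $\M_n$, with trace preserving conditional expectations $\EE_n$. Let $\EE_\infty$ be the expectation onto the algebra they generate. Then $\EE_n(f)\to\EE_\infty(f)$ in $L_2$ for $f\in L_2(\M)$, and hence in $L_1$ for $f\in L_1(\M)$.

For completeness we recall Cuculescu's proof of \eqref{W}. Put $q_0=\one$ and
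\[
d_n=\one_{(\lambda,\infty)}\big(q_{n-1}\EE_n(f)q_{n-1}\big),\qquad q_n=q_{n-1}-d_n .
\]
These are projections in $\M_n$, with $q_n\EE_n(f)q_n\le\lambda q_n$ and $\lambda\tau(d_n)\le\tau(d_n\EE_n(f))=\tau(d_nf)$. Summing over $n$ shows that $q=\bigwedge_nq_n$ satisfies \eqref{W} with $K=1$.

Yeadon's theorem \cite{Ye} is needed only if one wants to apply our results to ergodic means. It says that if $T:\M\to\M$ is positive, $T(\one)\le\one$ and $\tau\circ T\le\tau$, then the means $\frac1{n+1}\sum_{k=0}^nT^k$ are admissible with an absolute constant.

\paragraph{Tensor and free products.}
Both cases reduce to compositions:
\begin{equation}\label{prod}
\EE_n^{[1]}\otimes\EE_m^{[2]}=(\EE_n^{[1]}\otimes\id)(\id\otimes\EE_m^{[2]}),\qquad
\EE_n^{[1]}*\EE_m^{[2]}=(\EE_n^{[1]}*\id)(\id*\EE_m^{[2]}).
\end{equation}
The second identity holds because free products of conditional expectations act letter by letter on reduced words \cite{Ch}. Each factor is the conditional expectation of a filtration of $\M$, such as $\M_n^{[1]}\wt\M^{[2]}$ or $\M_n^{[1]}*\M^{[2]}$.

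\section{The majorant}

Fix an admissible family $(T_m)_m$ with constant $K$.

\begin{lemma}\label{key}
Let $0\le h\le\one$ and let $k\ge0$ be an integer. There is an operator $0\le h'\le2\cdot\one$ such that
\[
T_m(h)\le(k+1)\big(4^{-k}\one+h'\big)\quad\text{for all }m,\qquad\quad\tau(h')\le4Kk\,\tau(h).
\]
\end{lemma}

\begin{proof}
For $1\le j\le k$, let $q_j$ be the projection given by \eqref{W} for $h$ at height $4^{-j}$. Put $q_0=\one$. As $T_m(h)\le\one$, we have $\|T_m(h)^{1/2}q_j\|_\infty\le2^{-j}$ for all $0\le j\le k$. Define
\[
v_k=\one,\qquad v_j=q_{j+1}^\perp q_{j+2}^\perp\cdots q_k^\perp\quad(-1\le j<k).
\]
Then $q_jv_j=v_j-v_{j-1}$ and $v_{-1}=0$, so $\sum_{j=0}^kq_jv_j=\one$. For every vector $\zeta$,
\[
\big\|T_m(h)^{1/2}\zeta\big\|^2\le\Big(\sum_{j=0}^k2^{-j}\|v_j\zeta\|\Big)^2\le(k+1)\sum_{j=0}^k4^{-j}\|v_j\zeta\|^2.
\]
This is the first inequality, with $h'=\sum_{0\le j<k}4^{-j}v_j^*v_j\le2\cdot\one$. The second follows from
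\[
\tau(v_j^*v_j)=\tau(v_jv_j^*)\le\tau(q_{j+1}^\perp)\le4^{j+1}K\tau(h)\qquad(0\le j<k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $p_k=\one_{(2^k,\infty)}(f)$. By functional calculus $f\le\one+\sum_{k\ge0}2^kp_k$, and the series converges in $L_1(\M)$. Apply Lemma \ref{key} to $p_k$, with the same $k$, to obtain $p_k'$. Then
\[
T_m(f)\le\one+\sum_{k\ge0}(k+1)2^{-k}\one+\sum_{k\ge0}(k+1)2^kp_k'=5\cdot\one+g,
\]
where $g$ denotes the last series. Its trace is at most $4K\sum_kk(k+1)2^k\tau(p_k)$. For $t>1$,
\[
\sum_{k\ge0:\,2^k<t}k(k+1)2^k\le2t(1+\log_2t)^2\le\frac{2}{(\log2)^2}\,\Phi(t).
\]
Since $8/(\log2)^2<17$, functional calculus gives $\tau(g)\le17K\tau(\Phi(f))$.
\end{proof}

\section{The Jessen--Marcinkiewicz--Zygmund inequality}

\begin{proof}[Proof of Theorem A1]
Let $f=f^*$ and $c>\|B\|\|f\|_\Psi$. By \eqref{sa} there is $h\ge0$ with $\pm B_m(f)\le h$ and $\tau(h)<c$. Given $\varepsilon,\delta>0$, hypothesis (ii) provides $N$ and a projection $q$ with $\tau(q^\perp)<\varepsilon$ such that
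\[
\pm\,q\,A_nB_m(f)\,q\le q\,A_n(h)\,q\le q\,F(h)\,q+\delta\one\qquad\text{for $n>N$ and all }m.
\]
The right-hand side has trace at most $\|F\|c+\delta$, so \eqref{sa} proves the inequality. Splitting an arbitrary $f$ into real and imaginary parts costs a factor $2$.

If the $A_n$ are $2$-positive, take $a,b$ from \eqref{gen} for $(B_m(f))_m$, with $\tau(a)=\tau(b)<c$. Choose $q$ and $N$ as above for $a$ and $b$ simultaneously. Apply $qA_n(\cdot)q$ to the entries of the matrix in \eqref{gen}, and enlarge the diagonal entries to $qF(a)q+\delta\one$ and $qF(b)q+\delta\one$. Now \eqref{gen} gives the same bound $\|F\|c+\delta$.
\end{proof}

For the convergence statements we use the following version of the usual Banach principle (compare \cite{GL}).

\begin{lemma}\label{banach}
Let $(A_n)_n$ be admissible, and let $(B_m)_m$ be positivity-preserving and bounded from $L_\Psi(\M)$ to $L_1(\M;\ell_\infty)$. Suppose that $A_nB_m(f)\to G(f)$ in $L_1$ for all $f\in L_\Psi(\M)$, and that $\|A_nB_m(f)-G(f)\|_\infty\to0$ for $f$ in a dense set. Then $A_nB_m(f)\to G(f)$ b.a.u.\ for all $f\in L_\Psi(\M)$.
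\end{lemma}

\begin{proof}
All the maps preserve adjoints. We may therefore assume $f=f^*$ and pick self-adjoint $f_j$, for which the convergence is uniform, with $\|f-f_j\|_\Psi\le4^{-j}$. By \eqref{sa} we have $\pm B_m(f-f_j)\le h_j$ with $\tau(h_j)\lesssim4^{-j}$. Apply \eqref{W} to $\sum_j2^jh_j\in L_1(\M)$, at a height $\lambda$ so large that $\tau(q^\perp)<\varepsilon$. Then
\[
\pm\,q\,A_nB_m(f-f_j)\,q\le2^{-j}\lambda q,
\]
and this passes to the limit $G(f-f_j)$. Hence $\limsup_{n,m}\|q(A_nB_m(f)-G(f))q\|_\infty\le2^{1-j}\lambda$ for every $j$.
\end{proof}

\begin{proof}[Proof of Corollary A2]
Let $A_n=\EE_n^{[1]}$ and $B_m=\EE_m^{[2]}$. If $f=f^*$ and $\|f\|_\Phi\le1$, Theorem C gives $\pm B_m(f)\le B_m(|f|)\le5\cdot\one+g$ with $\tau(g)\le17$. Taking real and imaginary parts, hypothesis (i) of Theorem A1 holds with $\Psi=\Phi$ and $\|B\|\le44$.

Hypothesis (ii), with the contraction $F=\EE_\infty^{[1]}$, is Cuculescu's convergence theorem. It is also Lemma \ref{banach} with $\Psi(t)=t$, the identity as inner family, and the dense set $\ker F+\bigcup_nL_1(\M_n^{[1]})$. This proves (i), and the bounds in (ii) follow from \eqref{prod}.

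Finally, the maps in (ii) fix $\M_N^{[1]}\wt\M_N^{[2]}$, respectively $\M_N^{[1]}*\M_N^{[2]}$, whenever $n,m\ge N$. The union of these algebras is dense in $L_2(\M)$, hence in $L_1(\M)$ and in $L\log^2L(\M)$. Being contractions, the maps converge strongly to the identity on $L_1(\M)$. Lemma \ref{banach}, applied to the factors in \eqref{prod}, gives b.a.u.\ convergence.
\end{proof}

\section{The strong maximal inequality}

\begin{proof}[Proof of Theorem B]
Theorem C gives $B_m(6f/\lambda)\le5\cdot\one+g$. Let $q$ be the projection in \eqref{W} for $(A_n)_n$ and $g$ at height $1$. Then
\[
q\,A_nB_m(6f/\lambda)\,q\le5q+qA_n(g)q\le6q,\qquad\tau(q^\perp)\le K_1\tau(g)\le17K_1K_2\,\tau\big(\Phi(6f/\lambda)\big).
\]
It remains to note that $\Phi(6t)\le6(1+\log6)^2\Phi(t)\le47\,\Phi(t)$. Tensor and free products are covered by \eqref{prod}.
\end{proof}

The proofs of the stated results are complete, and do not depend on the following remarks.

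\begin{remark}\label{rem}\leavevmode
\begin{enumerate}[label={\bf R.\arabic*}]
\item \emph{The $(2+\varepsilon)$-inequality.} The bound for $\tau(q^\perp)$ in \cite{CGP} is a multiple of
\[
\tau\Big\{\frac f\lambda\Big(1+\log_+\frac f\lambda\Big)\Big(1+\log_+\frac f{\lambda^{1-\varepsilon}}\Big)^{1+\varepsilon}\Big\}.
\]
For $\lambda\ge1$ this dominates $\tau(\Phi(f/\lambda))$, so Theorem B contains that inequality. For $\lambda<1$ one takes $q=0$, as in \cite{CGP}, which presupposes a normalization such as $\|f\|_1=1$. Some normalization is needed there. Otherwise, replacing $(f,\lambda)$ by $(sf,s\lambda)$ and letting $s\to0$ would give weak type $L\log L$, contrary to \cite{GPP}.

\item \emph{More parameters.} Take $r$ admissible families with constant $K$. Apply Lemma \ref{key} $r$ times with the same $k$, each time to half of the previous $h'$. By induction,
\[
T^{[r]}_{m_r}\cdots T^{[1]}_{m_1}(p_k)\le(2k+2)^r\big(4^{-k}\one+h_k\big),\qquad0\le h_k\le\one,\qquad\tau(h_k)\le(2Kk)^r\tau(p_k).
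\]
Summing the layers as before gives Theorem C for the composition, with $t(1+\log_+t)^{2r}$ in place of $\Phi$ and constants depending on $r$ and $K$. With $r=d-1$, the proofs of Corollary A2 and Theorem B then apply to $d$ parameters in $L\log^{2(d-1)}L(\M)$.

\item \emph{The constant in Theorem A1.} We show that the constant $1$ can fail when $f\ne f^*$ and the $A_n$ are merely positive. Take $\Psi(t)=t$ and a direct sum of matrix algebras with the usual trace $\tr$, whose normalization is irrelevant here. Write $N$ for the $L_1[\ell_\infty]$-norm of a finite family. It is additive over direct summands. Cauchy--Schwarz gives
\begin{equation}\label{low}
N\big((z_j)_{j\in\ZZ_\ell}\big)\ge\sum_j\big|(z_j)_{j,j+1}\big|\qquad\text{for }z_j\in M_\ell.
\end{equation}
Projections of small trace vanish in finite dimensions. So if $A_n=F=A$ and $(B_m)_m$ is periodic, the left-hand side in Theorem A1 equals $N((AB_mf)_m)$.

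Write $\CC^3=\CC\xi\oplus\CC^2$ with $\|\xi\|=1$. Let $(\eta_j)_{j\in\ZZ_6}$ list the vectors $e_1$, $e_2$ and $(e_1+i^le_2)/\sqrt2$, $0\le l\le3$, of $\CC^2$. Define $T:M_3\to M_6$ by
\[
T(x)=\sum_j\Big[\big(\tfrac12\xi^*x\xi+\eta_j^*x\eta_j\big)(e_{j,j}+e_{j+1,j+1})+\sqrt2\,(\xi^*x\eta_j)\,e_{j,j+1}+\sqrt2\,(\eta_j^*x\xi)\,e_{j+1,j}\Big],
\]
so that $\tr\,T(x)=6\,\tr\,x$. For $\psi\ne0$ put $s=|\xi^*\psi|/\sqrt2$ and $t_j=|\eta_j^*\psi|$. Then
\[
\zeta^*T(\psi\psi^*)\zeta\ge\sum_j\Big[(s^2+t_j^2)\big(|\zeta_j|-|\zeta_{j+1}|\big)^2+2(s-t_j)^2|\zeta_j||\zeta_{j+1}|\Big].
\]
At most one of the numbers $s^2+t_j^2$ is zero. If the sum vanishes for some $\zeta\ne0$, all the $|\zeta_j|$ are therefore equal, and so $t_j=s$ for every $j$. For our six vectors this forces $\psi=0$. Thus $T(\psi\psi^*)$ is always positive definite. By compactness, there is $0<\delta<1$ such that
\[
A^0=\frac{T-\delta\,\tr(\cdot)\one}{6(1-\delta)}
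\]
is positive. It preserves the trace, so it is an $L_1$-contraction by the Russo--Dye theorem. The family $x_j=\xi\eta_j^*$ has $N((x_j)_j)\le\sqrt2$, whereas $N((A^0x_j)_j)\ge\sqrt2/(1-\delta)$ by \eqref{low}.

Next let $U_j:\CC^2\to\CC^3$ send $e_1,e_2$ to $\xi,\eta_j$, and let $\sigma=\mathrm{diag}(1,-1)$. For $\epsilon>0$, let $B$ consist of the twelve positive maps on $M_2$ given by
\[
f\mapsto\epsilon U_jfU_j^*\oplus f\oplus f,\qquad f\mapsto\epsilon U_jfU_j^*\oplus f^t\oplus\sigma f^t\sigma .
\]
Then $N(Bf)=\epsilon N_1(f)+N_2(f)$, where $N_1(f)=N((U_jfU_j^*)_j)$ and $N_2(f)=N(f,f^t)+N(f,\sigma f^t\sigma)$. The norm of $B$ is attained at some $f=\alpha\beta^*$ with unit vectors $\alpha,\beta$. Two rank one projections $p,p'$ have the common majorant $p+(p'-p)_+$, whose trace is at most $2$, with equality only if $pp'=0$. By \eqref{gen} it follows that $N_2(\alpha\beta^*)\le4$, with equality only if $\alpha$ is orthogonal to both $\bar\beta$ and $\sigma\bar\beta$. This means that $f$ is a unimodular multiple of $e_{1,2}$ or $e_{2,1}$. At those points $N_2=4$ by \eqref{low}, and $N_1\le\sqrt2$. With the contraction $A=A^0\oplus\id\oplus\id$, compactness now gives, for small $\epsilon$,
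\[
\|B\|\le4+\sqrt2\,\epsilon+o(\epsilon)<4+\frac{\sqrt2\,\epsilon}{1-\delta}\le N(ABe_{1,2}).
\]
Extending all maps by zero to the direct sum of the algebras involved completes the example.
\end{enumerate}
\end{remark}

\end{document}
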